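\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}

\title[Covering representations by translates]
{Covering irreducible representations by translates of a subspace}
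\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering complexity of an irreducible representation $V$ of a complex
reductive group is known to be at most $2+\log\dim V$. We show that it
remains bounded when the highest weight runs along any polynomial curve.
We also bound it for most weights having two large coordinates. For groups
of rank two, this yields a power saving over the logarithmic bound for all
irreducible representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an irreducible representation of a connected complex reductive
group $G$. For a non-zero subspace $E\subset V$, the \emph{additive
diameter} $\diam(V,E)$ is the least $n$ such that $V=g_1E+\cdots+g_nE$ for
some $g_1,\ldots,g_n\in G$. Its largest deviation from the obvious lower
bound,
\[
C(V):=\max_{E\neq 0}\ \frac{\diam(V,E)}{\lceil \dim V/\dim E\rceil},
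\]
is the \emph{covering complexity} of $V$. Both notions are due to Jezernik
and \v{S}penko \cite{JS1,JS2}, and arise from problems of Waring type.

It is shown in \cite{JS2} that $C(V)\leq 2+\log\dim V$, and that every $G$
has a sequence of irreducible representations whose complexities tend to at
least the dimension of its flag variety. Bounds independent of $\dim V$ are
known in a few cases. We have $C(V)=1$ for $G=\mathrm{SL}_2$, and $C(V)$ is
bounded for the representations $\mathrm{Sym}^k\C^3$ of $\mathrm{SL}_3$ and
for the adjoint representations of the groups $\mathrm{SL}_n$ (see
\cite{JS1,JS2}, and also \cite{In}). These results leave open whether $C(V)$
is bounded in terms of $G$ alone.

In this note we remove the logarithm for large families of highest weights,
for every $G$. As the centre acts by scalars, we may take $G$ semisimple and
simply connected. We denote by $V(\lambda)$ the irreducible representation
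of highest weight $\lambda$. The \emph{coordinates} of $\lambda$ are the
integers $\lambda_\alpha:=\langle\lambda,\alpha^\vee\rangle$, where $\alpha$
is a simple root. Our main result allows them to have many different orders
of magnitude:

\begin{theorem}\label{thm:main}
Let $q\geq1$ be an integer, and $K\geq1$. Let $\lambda$ be a dominant weight
for which there exist a real number $t\geq1$ and integers
$0\leq a_\alpha\leq q$ such that
\[
K^{-1}t^{a_\alpha}\leq\lambda_\alpha+1\leq K\,t^{a_\alpha}
\]
for all simple roots $\alpha$. Then $C(V(\lambda))$ is bounded in terms of
$G$, $q$ and $K$.
\end{theorem}

\begin{corollary}\label{cor:poly}
Let $(\lambda(n))_{n\geq1}$ be a sequence of dominant weights whose
coordinates are polynomials in $n$. Then $C(V(\lambda(n)))$ is bounded.
\end{corollary}

When only two coordinates are large, they need not be comparable to powers
of a common number:

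\begin{theorem}\label{thm:two}
Assume that $G$ has rank at least $2$, and let $a\geq b$ be the two largest
coordinates of a dominant weight $\lambda$.

\smallskip\noindent{\rm (i)} We have $C(V(\lambda))\leq c\log(b+2)$, where
$c$ only depends on $G$.

\smallskip\noindent{\rm (ii)} Assume that the other coordinates are at most
$K$, that $b\geq2$, and that $\log a\leq(\log b)^{3/2-\varepsilon}$, where
$0<\varepsilon<1/2$. Then $C(V(\lambda))$ is bounded in terms of $G$, $K$
and $\varepsilon$.

\smallskip\noindent{\rm (iii)} Fix $b\geq2$ and the other coordinates, the
latter being at most $K$. Then $C(V(\lambda))\leq c$ for all $a\geq b$
outside a periodic set of density at most $c\exp(-b/(c\log b))$, where $c$
only depends on $G$ and $K$.
\end{theorem}

Since $\dim V(\lambda)>a$, assertions (i) and (ii) together imply:

\begin{corollary}\label{cor:rank2}
If $G$ has rank $2$, then
$C(V)=O_\varepsilon\big((\log\dim V)^{2/3+\varepsilon}\big)$ for every
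$\varepsilon>0$ and all non-trivial irreducible representations $V$.
\end{corollary}

We do not obtain a constant bound valid for all weights. Remark
\ref{rem:limits} describes the weights that escape our method.

By duality and Borel's fixed point theorem, the task is to show that a small
subspace, stable under a Borel subgroup, has boundedly many translates with
zero intersection. Now a vector lying close to the highest weight generates
a large subspace, while a section of a line bundle on the flag variety
cannot vanish to high order at many general points. However, these two
estimates do not match when the coordinates of $\lambda$ have different
sizes. We make them match by reducing modulo a prime $p$ of size $t$. The
composition factors of the reduction are then restrictions of simple modules
for $G^q$, in which $p$ is the only scale that matters.

Section \ref{sec:aux} gathers the reductions and estimates that we need.
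Section \ref{sec:growth} gives a lower bound for the submodules of a Borel
subalgebra in simple modules of positive characteristic. Theorems
\ref{thm:main} and \ref{thm:two} are proved in Sections \ref{sec:main} and
\ref{sec:two}, and applied to sums of subvarieties in Section \ref{sec:appl}.

\section{Some preliminary results}\label{sec:aux}

We view $G$ as a split group over $\Z$, with maximal torus $T$, weight
lattice $\Lambda$, root system $R$, simple roots $S\subset R^+$ and Weyl
group $W$. The half-sums of positive roots and coroots are $\rho$ and
$\rho^\vee$. Let $U^+$ and $U^-$ be the unipotent subgroups attached to the
positive and negative roots. As in \cite{Ja}, we set $B:=TU^-$. Lie algebras
are denoted by gothic letters, and $e_\gamma,f_\gamma$ ($\gamma\in R^+$) are
the root vectors of a Chevalley basis. Every $I\subset S$ defines a root
subsystem $R_I$, and we put
\[
N:=|R^+|,\qquad N_I:=|R^+\setminus R_I|.
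\]
Note that each root has height at most $N$. The distance from a real number
$x$ to $\Z$ is denoted by $\|x\|$, and $k$ is an algebraically closed field.

A subspace $F$ of a finite-dimensional $G_k$-module is called
\emph{$m$-negligible} if $g_1F\cap\cdots\cap g_mF=0$ for some
$g_1,\ldots,g_m\in G(k)$. The same then holds for general $g_1,\ldots,g_m$.

Our first lemma rests on the averaging argument of \cite{In,JS2}.

\begin{lemma}\label{lem:average}
Let $V$ be an irreducible complex representation, and $0<\theta\leq1$. If
every subspace of $V^*$ of dimension $<\theta\dim V$ is $m$-negligible, then
$C(V)\leq m(1+\log\theta^{-1})$.
\end{lemma}

\begin{proof}
Equip $V^*$ with an inner product invariant under a maximal compact
subgroup. For subspaces $A$ and $F$, the dimension of $A\cap gF$ is at most
the trace of the product of the orthogonal projections onto $A$ and $gF$. By
Schur's lemma, the mean of this trace over the compact subgroup is
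$\dim A\,\dim F/\dim V$.

Let $E\subset V$ have dimension $\delta\dim V>0$. By the above, $E^\perp$ has
$n$ translates whose intersection has dimension at most
$e^{-n\delta}\dim V$. This intersection is $m$-negligible for
$n=\lfloor\delta^{-1}\log\theta^{-1}\rfloor+1$. Thus,
$\diam(V,E)\leq mn\leq m(1+\log\theta^{-1})/\delta$.
\end{proof}

The coordinates of the highest weight of $V(\lambda)^*$ are a permutation of
those of $\lambda$. So, to prove our theorems, we may look for negligible
subspaces in $V(\lambda)$ itself.

The next lemma is a version over $\Z$ of \cite[Prop.~2.3]{JS1}.

\begin{lemma}\label{lem:borel}
Let $V_\Z$ be a $G$-module, free of finite rank over $\Z$. Assume that in
each composition factor of $V_k$, every $B$-stable subspace of dimension at
most $n$ is $m$-negligible. Then every subspace of $V_\C$ of dimension $n$
is $m$-negligible.
\end{lemma}

\begin{proof}
Every $B$-stable subspace of $V_k$ of dimension $n$ is $m$-negligible, since
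general $g_1,\ldots,g_m$ work for all the subspaces that it induces in the
composition factors.

Let $\Gr$ be the Grassmannian of rank $n$ of $V_\Z$. The condition
$\bigcap g_iF=0$ defines an open subset of $\Gr\times G^m$. Its image in
$\Gr$ is open, as $G$ is flat over $\Z$. The complement $X$ of this image is
proper over $\Z$, and its geometric points are the subspaces which are not
$m$-negligible. If $X(\C)$ is non-empty, then so is $X(k)$. Borel's theorem
then yields a $B$-fixed point in $X(k)$, a contradiction.
\end{proof}

We now turn to a zero estimate. Points $y_1,\ldots,y_m\in\A^n(k)$, where
$m=\binom{D+n}{n}$, are called \emph{$D$-independent} if no non-zero
polynomial of degree at most $D$ vanishes at all of them. By linear algebra,
such points can be found in any subset of $\A^n(k)$ which lies on no
hypersurface of degree at most $D$. The following is a weak form, valid in
any characteristic, of a bound of Waldschmidt \cite{Wa}.

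\begin{lemma}\label{lem:bezout}
If a non-zero polynomial $h$ vanishes to order at least $e\geq1$ at
$D$-independent points $y_1,\ldots,y_m\in\A^n(k)$, then
$\deg h\geq(D+1)e/n!$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the polynomial of degree at most $D$ such that
$\ell_i(y_j)=\delta_{ij}$; then $\sum\ell_i=1$. So the common zeroes of the
polynomials $\ell_i\cdot(x_j-x_j(y_i))$ are exactly $y_1,\ldots,y_m$. Hence
$h$ and $n-1$ general linear combinations of these polynomials have finitely
many common zeroes in $\A^n$. Each $y_i$ is such a zero, of multiplicity at
least $e$. B\'ezout's inequality gives $me\leq(D+1)^{n-1}\deg h$, and we have
$m\geq(D+1)^n/n!$.
\end{proof}

In a $\Lambda$-graded module with highest weight $\nu$, the \emph{depth} of
a vector of weight $\nu-\beta$ is the height of $\beta$. For such a module
$M$, we denote by $M^{>x}$ the sum of the weight spaces of depth $>x$.

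For $\xi$ dominant, let $H^0(\xi)$ be the $G_k$-module induced from the
character $\xi$ of $B$. It contains the simple module $L(\xi)$, and equals
$V(\xi)$ when $k=\C$. We identify $U^+$ with $\A^N$ over $\Z$ by multiplying
the root subgroups in a fixed order.

\begin{lemma}\label{lem:zero}
For any $\delta>0$ there exists $D$, depending only on $R$ and $\delta$,
with the following property. If $u_1,\ldots,u_m\in U^+(k)$ are
$D$-independent and the coordinates of $\xi$ are at most $x$, where $x>0$,
then
\[
\bigcap_{i=1}^m u_i\,H^0(\xi)^{>\delta x}=0.
\]
\end{lemma}

\begin{proof}
Restriction of functions embeds $H^0(\xi)$ in $k[U^+]$, and $U^+$ acts by
left translation. A weight vector of depth $d$ becomes a weighted
homogeneous polynomial of degree $d$, each variable having as weight the
height of the corresponding root. All depths are at most
$\langle\xi,2\rho^\vee\rangle\leq x\langle\rho,2\rho^\vee\rangle$. So an
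element of the intersection has ordinary degree at most
$x\langle\rho,2\rho^\vee\rangle$, and vanishes to order at least
$\delta x/N$ at each $u_i$. By Lemma \ref{lem:bezout}, it is zero as soon as
$(D+1)\delta>N\cdot N!\,\langle\rho,2\rho^\vee\rangle$.
\end{proof}

Finally, we shall choose our primes by means of the following:

\begin{lemma}\label{lem:prime}
Given positive integers $s,q$ and real numbers $\kappa>0$,
$0<\varepsilon<1/2$, there exist $\eta>0$ and $P_0$ with the following
property. Let $P\geq P_0$, and consider integers $1\leq j_i\leq q$ and real
numbers $n_i$ $(1\leq i\leq s)$ such that
\[
\kappa P^{j_i}\leq n_i\leq\exp\big((\log P)^{3/2-\varepsilon}\big).
\]
Then some prime $p\in[P,2P]$ satisfies $\|n_i/p^{j_i}\|\geq\eta$ for all $i$.
\end{lemma}

\begin{proof}
Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen
\cite[Prop.~1.13]{MRSTT} prove that, for fixed $j\geq1$ and uniformly for
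real $n=O(\exp((\log P)^{3/2-\varepsilon}))$,
\[
\sum_{P\leq p\leq2P}\varphi(n/p^j)
=\int_P^{2P}\varphi(n/y^j)\,\frac{dy}{\log y}+o\Big(\frac{P}{\log P}\Big),
\]
where $\varphi(x)=e^{2\pi\sqrt{-1}\,x}$. By uniform approximation, this holds
for every fixed continuous function $\varphi$ of period $1$. Take
$0\leq\varphi\leq1$, equal to $1$ when $\|x\|\leq\eta$ and to $0$ when
$\|x\|\geq2\eta$.

Put $X:=n_i/P^{j_i}\geq\kappa$. Under the substitution $x=n_i/y^{j_i}$, we
have $0<x\leq X$ and $|dy/dx|\leq2^{q+1}P/X$. So the integral is at most
$2^{q+3}\eta(1+\kappa^{-1})P/\log P$. For $\eta$ small and $P$ large, the
$s$ conditions thus exclude fewer than $P/(2\log P)$ primes, and we conclude
by the prime number theorem.
\end{proof}

\section{Growth in simple modules}\label{sec:growth}

In this section, $k$ has characteristic $p>3$ and all Lie algebras are taken
over $k$. We grade the enveloping algebra $\sU:=U(\fu^-)$ by giving to
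$f_\gamma$ the height of $\gamma$ as its degree. The elements $f_\gamma^p$
are central in $U(\fg)$.

For $\nu\in\Lambda$, let $M(\nu)=\sU v$ be the $\Lambda$-graded Verma module
of $U(\fg)$ with highest weight $\nu$, and $L_1(\nu)$ its simple graded
quotient. Up to a shift of grading, $L_1(\nu)$ only depends on $\nu$ modulo
$p\Lambda$. If $\nu$ is \emph{restricted}, that is, its coordinates lie in
$[0,p-1]$, then $L_1(\nu)$ is $L(\nu)$ viewed as a graded $\fg$-module
\cite[II.3.15]{Ja}. The baby Verma module
\[
Z(\nu):=M(\nu)\Big/\sum_{\gamma\in R^+}f_\gamma^pM(\nu)
\]
coincides with $M(\nu)$ in depths $<p$.

We recall the strong linkage principle \cite[II.9.15]{Ja}. If $L_1(\nu')$ is
a composition factor of $Z(\nu)$, then there are weights
$\nu=\nu_0,\nu_1,\ldots,\nu_r=\nu'$, positive roots $\gamma_i$ and positive
integers $m_i$ such that
\begin{equation}\label{eqn:link}
\nu_{i+1}=\nu_i-m_i\gamma_i,\qquad
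m_i\equiv\langle\nu_i+\rho,\gamma_i^\vee\rangle\pmod p.
\end{equation}
In particular, $\nu'$ is \emph{linked} to $\nu$, by which we mean that
$\nu'+\rho\in W(\nu+\rho)+p\Lambda$.

Given $I\subset S$ and $0<\eta\leq1/2$, a weight $\mu$ is called
\emph{$(I,\eta)$-regular} if
\[
\|\langle\mu+\rho,\gamma^\vee\rangle/p\|\geq\eta
\quad\text{for all }\gamma\in R\setminus R_I.
\]
Let $\fp\supset\fu^+$ be the parabolic subalgebra whose Levi subalgebra
$\fl$ has root system $R_I$. Let $\sV\subset\sU$ be the subalgebra generated
by the $f_\gamma$ with $\gamma\notin R_I$. It is a domain, and counting
ordered monomials yields
\begin{equation}\label{eqn:pbw}
\dim\sV_{\leq x}\geq(x/N^2)^{N_I}\qquad(x\geq0).
\end{equation}

\begin{lemma}\label{lem:free}
Let $\nu$ be $(I,\eta)$-regular, and $z\in L_1(\nu)$ a non-zero weight
vector of depth $d$. If $4(d+x)<\eta p$, then the map
$\sV_{\leq x}\to L_1(\nu)$, $u\mapsto uz$ is injective.
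\end{lemma}

\begin{proof}
Let $Y\subset L_1(\nu)$ be the sum of the weight spaces with weight in
$\nu+\Z R_I$. The module $M:=U(\fg)\otimes_{U(\fp)}Y$ is free over $\sV$, and
is a quotient of $M(\nu)$. It suffices to show that $M\to L_1(\nu)$ is
injective in depths at most $d':=d+x$.

Otherwise, consider a non-zero weight vector of least depth in the kernel.
It is killed by $\fu^+$, and its weight $\nu'$ does not lie in
$\nu+\Z R_I$. As $d'<p$, the module $L_1(\nu')$ is a composition factor of
$Z(\nu)$. In (\ref{eqn:link}) we have $m_i\leq d'$ and
$|\langle\nu-\nu_i,\gamma_i^\vee\rangle|\leq3d'$. So
$\langle\nu+\rho,\gamma_i^\vee\rangle$ lies within $4d'<\eta p$ of $p\Z$.
Hence every $\gamma_i$ is in $R_I$, a contradiction.
\end{proof}

To pass to linked weights, we shall conjugate by powers of a root vector. In
characteristic zero, this device appears in work of Deodhar \cite{De} and
Mathieu \cite{Ma}. Fix a simple root $\alpha$ and write $f=f_\alpha$. Let
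$M^\alpha(\nu)$ be the quotient of $M(\nu)$ by the largest graded submodule
having no weight in $\nu-\N\alpha$. Thus, $k[f]v$ embeds in
$M^\alpha(\nu)$, and every non-zero graded submodule of $M^\alpha(\nu)$
contains some $f^nv$.

\begin{lemma}\label{lem:twist}
Assume that $\langle\nu+\rho,\alpha^\vee\rangle\equiv s\pmod p$, where
$0<s<p$. Then

\smallskip\noindent{\rm (i)} $f$ acts injectively on $M^\alpha(\nu)$.

\smallskip\noindent{\rm (ii)} The map $M^\alpha(\nu)\to L_1(\nu)$ is
bijective in depths $<s$.

\smallskip\noindent{\rm (iii)} The submodule generated by $f^sv$ is
isomorphic to $M^\alpha(\nu-s\alpha)$.
\end{lemma}

\begin{proof}
(i) The kernel of the central element $f^p$ is a graded submodule which
contains no $f^nv$.

(ii) Let $z\neq0$ be a weight vector of depth $<s$. As
$U(\fg)z=\sU\,U(\fu^+)z$ has a weight in $\nu-\N\alpha$, so does
$U(\fu^+)z$. Thus, $U(\fu^+)z$ contains $f^nv$ for some $n<s$. Since
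$e_\alpha f^nv=n(s-n)f^{n-1}v$, it contains $v$. So the image of $z$ in
$L_1(\nu)$ is non-zero.

(iii) By the same formula, $f^sv$ is killed by $\fu^+$. It thus generates a
quotient of $M(\nu-s\alpha)$. This quotient contains $k[f]f^sv$, and each of
its non-zero graded submodules has a weight in $\nu-s\alpha-\N\alpha$. These
properties characterize $M^\alpha(\nu-s\alpha)$.
\end{proof}

We can now prove the growth estimate on which both theorems depend:

\begin{proposition}\label{prop:growth}
There exists $0<c_1\leq1/20$, depending only on $R$ and $\eta$, with the
following property. Let $\nu$ be linked to an $(I,\eta)$-regular weight, and
let $z\in L_1(\nu)$ be a non-zero weight vector of depth at most $c_1p$.
Then
\[
\dim\sU_{\leq x}\,z\geq c_1x^{N_I}\qquad(0\leq x\leq c_1p).
\]
\end{proposition}

\begin{proof}
Write $\nu+\rho\equiv w(\mu+\rho)\pmod{p\Lambda}$, where $\mu$ is
$(I,\eta)$-regular. The Weyl group $W_I$ of $R_I$ permutes $R\setminus R_I$,
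so we may take $w$ of minimal length in $wW_I$. We argue by induction on
this length, which is at most $N$. If $w=1$, the assertion follows from Lemma
\ref{lem:free} and (\ref{eqn:pbw}).

Otherwise, $w=s_\alpha w'$, where $\alpha$ is simple and $w'$ is shorter.
Then $w'$ is minimal in $w'W_I$, and $w^{-1}\alpha\notin R_I$. So
$\langle\nu+\rho,\alpha^\vee\rangle\equiv s\pmod p$ with
$\eta p\leq s\leq(1-\eta)p$. The weight $\nu':=\nu-s\alpha$ satisfies
\[
\nu'+\rho\equiv w'(\mu+\rho)\pmod{p\Lambda},\qquad
\langle\nu'+\rho,\alpha^\vee\rangle\equiv p-s\pmod p.
\]
By induction, the assertion holds for $\nu'$ with some constant $c'$. Assume
that both $x$ and the depth $d$ of $z$ are at most $\min(c',\eta)p/10$. By
Lemma \ref{lem:twist}(ii), we may compute $\sU_{\leq x}z$ in
$M^\alpha(\nu)$.

An element $u\in\sU_e$ is a combination of products of at most $e$ root
vectors, each killed by $(\ad f)^4$. So $(\ad f)^iu=0$ for $i>3e$. Since
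$uf^n=\sum_i(-1)^i\binom ni f^{n-i}(\ad f)^i(u)$, we obtain
\begin{equation}\label{eqn:comm}
\sU_e\,f^n\subset f^{n-3e}\,\sU_{4e}\qquad(n\geq3e).
\end{equation}

Write $z=uv$ with $u\in\sU_d$, and put $v':=f^sv$. Then
\[
f^pz=uf^{p-s}v'\in f^{p-s-3d}\,\sU_{4d}\,v'.
\]
As $f$ acts injectively, $z':=f^{s+3d}z$ is a non-zero weight vector in
$\sU_{4d}v'$. By Lemma \ref{lem:twist}(iii) and (ii), it has a non-zero
image in $L_1(\nu')$, of depth $4d\leq c'p$. Hence
$\dim\sU_{\leq x/4}z'\geq c'(x/4)^{N_I}$. On the other hand, putting
$e:=\lfloor x/4\rfloor$, we deduce from (\ref{eqn:comm}) that
\[
\sU_{\leq x/4}\,z'=\sU_{\leq e}\,f^{s+3d}z
\subset f^{s+3d-3e}\,\sU_{\leq x}\,z.
\]
Thus, $\dim\sU_{\leq x}z\geq c'(x/4)^{N_I}$, which completes the induction.
\end{proof}

\begin{corollary}\label{cor:deep}
With the above notation, let $F$ be a subspace of $L:=L_1(\nu)$ such that
$\dim F<c_1(c_1p)^{N_I}$. Assume that the image of $F$ in $L/L^{>2c_1p}$ is
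$\Lambda$-graded and $\fu^-$-stable; this holds if $F$ is $\fb$-stable. Then
$F\subset L^{>c_1p}$.
\end{corollary}

\begin{proof}
Otherwise, the image of $F$ contains a non-zero weight vector $z$ of depth
at most $c_1p$. It then contains a copy of $\sU_{\leq c_1p}z$, which
contradicts Proposition \ref{prop:growth}.

The coordinates of two weights of depth at most $2c_1p$ differ by at most
$12c_1p<p$. So the Lie algebra of $T$ separates these weights. This
justifies the assertion on $\fb$-stable subspaces.
\end{proof}

We shall also need some information on the composition factors of
$H^0(\lambda)$. Below, $O(1)$ denotes a vector bounded in terms of $R$.

\begin{lemma}\label{lem:digits}
Let $L(\xi)$ be a composition factor of $H^0(\lambda)$, and write
$\xi=\sum_{j\geq0}p^j\xi_j$, where the $\xi_j$ are restricted. Then $\xi_j$
is linked to a weight of the form $p^{-j}\lambda+O(1)$.
\end{lemma}

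\begin{proof}
Let $G_1$ be the Frobenius kernel. Then $H^0(\lambda)$ is induced from the
$G_1B$-module $\mathrm{ind}_B^{G_1B}\lambda$, which has the same character as
$Z(\lambda)$. The composition factors of this $G_1B$-module are of the form
$L(\mu)\otimes p\lambda'$, where $\mu$ is restricted and
$L_1(\mu+p\lambda')$ occurs in $Z(\lambda)$. Inducing such a factor to $G$
gives $L(\mu)\otimes H^0(\lambda')^{(1)}$, the exponent denoting the
Frobenius twist (see \cite[II.9.2, II.9.6, II.9.13]{Ja}).

Induction is left exact. So Steinberg's tensor product theorem
\cite[II.3.17]{Ja} shows that, for one of these factors, $\xi_0=\mu$ and
$L((\xi-\xi_0)/p)$ occurs in $H^0(\lambda')$. By (\ref{eqn:link}), $\xi_0$ is
linked to $\lambda$. Moreover,
$\mu+p\lambda'=\lambda-\sum n_\gamma\gamma$ with $0\leq n_\gamma<p$, so that
$\lambda'=p^{-1}\lambda+O(1)$. We now repeat the argument with $\lambda'$.
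The errors remain bounded, since they are divided by $p$ at each step.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

All constants in this section only depend on $G$, $q$ and $K$. For
$\gamma\in R^+$, let $a(\gamma)$ be the maximum of the $a_\alpha$ over the
support of $\gamma$. Then $\langle\lambda+\rho,\gamma^\vee\rangle$ lies
between two positive constant multiples of $t^{a(\gamma)}$. Weyl's dimension
formula gives
\begin{equation}\label{eqn:dim}
\dim V(\lambda)=O(t^{n}),\qquad n:=\sum_{\gamma\in R^+}a(\gamma).
\end{equation}
As $C(V)\leq\dim V$, we may assume that $t$ is large.

We first choose the prime. Let $P$ be a constant multiple of $t$ such that
$\langle\lambda,2\rho^\vee\rangle<P^q$. By Lemma \ref{lem:prime}, there exist
a constant $\eta>0$ and a prime $p\in[P,2P]$ such that
\begin{equation}\label{eqn:nonres}
\|\langle\lambda+\rho,\gamma^\vee\rangle/p^{j+1}\|\geq2\eta
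\qquad(\gamma\in R^+,\ 0\leq j<a(\gamma)).
\end{equation}
Let $k$ have characteristic $p$. The reduction of a $G$-stable lattice of
$V(\lambda)$ has the same composition factors as $H^0(\lambda)$. Let
$L(\xi)$ be one of them. The coordinates of $\xi$ are at most
$\langle\lambda,2\rho^\vee\rangle<p^q$, and hence
$\xi=\sum_{j=0}^{q-1}p^j\xi_j$ with $\xi_j$ restricted.

Put $I_j:=\{\alpha\in S\mid a_\alpha\leq j\}$, so that $\gamma\notin R_{I_j}$
if and only if $j<a(\gamma)$. By Lemma \ref{lem:digits} and
(\ref{eqn:nonres}), $\xi_j$ is linked to an $(I_j,\eta)$-regular weight,
since $p$ is large. So the weight $\tilde\xi:=(\xi_0,\ldots,\xi_{q-1})$ of
$G^q$ is linked to an $(\tilde I,\eta)$-regular weight, where $\tilde I$ is
the disjoint union of the $I_j$. Moreover,
\[
N_{\tilde I}=\sum_{j=0}^{q-1}N_{I_j}=n.
\]
Let $c_1$ be the constant of Proposition \ref{prop:growth} for $G^q$, and let
$L:=L(\tilde\xi)$, graded by depth relative to $G^q$. By Steinberg's theorem,
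$L(\xi)$ is the pull-back of $L$ under
\[
\Delta:G\longrightarrow G^q,\qquad
g\longmapsto(g,\Phi(g),\ldots,\Phi^{q-1}(g)),
\]
where $\Phi$ denotes the Frobenius endomorphism.

We claim that the image in $\bar L:=L/L^{>2c_1p}$ of any $\Delta(B)$-stable
subspace $F\subset L$ is stable under $T^q$ and $(\fu^-)^q$. Indeed, the
weights of $T^q$ in $\bar L$ are of the form $(\xi_j-\beta_j)_j$, where each
$\beta_j$ has height $<p$. Such a weight restricts to
$\xi-\sum p^j\beta_j$ on $\Delta(T)$. This determines the $\beta_j$, by the
uniqueness of expansions in base $p$. So the image of $F$ is stable under
$T^q$.

Next, the element with parameter $s$ of the root subgroup of $-\gamma$ acts
on $\bar L$, via $\Delta$, by
\[
\sum_{0\leq i_0,\ldots,i_{q-1}<p}
s^{\,i_0+i_1p+\cdots+i_{q-1}p^{q-1}}\;
\frac{f_\gamma^{i_0}}{i_0!}\otimes\cdots\otimes
\frac{f_\gamma^{i_{q-1}}}{i_{q-1}!},
\]
because the divided powers of order at least $p$ vanish on $\bar L$. The
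image of $F$ is stable under each coefficient of this polynomial in $s$. The
coefficient of $s^{p^j}$ is $f_\gamma$ acting on the factor of index $j$.
This proves the claim.

In view of Corollary \ref{cor:deep}, every $B$-stable subspace
$F\subset L(\xi)$ of dimension $<c_1(c_1p)^n$ is contained in $L^{>c_1p}$.

Let $D$ be given by Lemma \ref{lem:zero} for $G^q$ and $\delta=c_1$, and put
$m:=\binom{D+qN}{qN}$. We may assume that $p>D$. Then distinct monomials of
degree at most $D$ on $\A^{qN}$ restrict to distinct monomials on
\[
\Delta(U^+)=\{(x,x^p,\ldots,x^{p^{q-1}})\mid x\in\A^N\}.
\]
So $\Delta(U^+)$ contains $D$-independent points. As the coordinates of
$\tilde\xi$ are at most $p$, Lemma \ref{lem:zero} shows that $F$ is
$m$-negligible for $G$.

By Lemma \ref{lem:borel}, every subspace of the complex representation
$V(\lambda)$ of dimension $<c_1(c_1p)^n$ is $m$-negligible. By
(\ref{eqn:dim}), this threshold is at least $\theta\dim V(\lambda)$ for a
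constant $\theta>0$. Lemma \ref{lem:average} completes the proof.\qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

We may assume that $a\geq1$. Let $\alpha_1,\alpha_2$ be distinct simple roots
with coordinates $a,b$, and put
\[
V:=V(\lambda),\quad I:=S\setminus\{\alpha_1\},\quad
J:=I\setminus\{\alpha_2\},\quad d:=N_I.
\]
We use the notation $\fp$, $\fl$, $\sV$ of Section \ref{sec:growth} for this
set $I$, now over $\C$. The \emph{level} of a weight $\lambda-\beta$ is the
coefficient of $\alpha_1$ in $\beta$; the algebra $\sV$ is graded by level as
well. A subscript $[x]$ will denote the part of level at most $x$. Note that
$V_{[x]}$ is stable under $U^+$.

Let $Y:=V_{[0]}$ and $M:=U(\fg)\otimes_{U(\fp)}Y=\sV\otimes Y$. The kernel of
$M\to V$ is $\sU f_{\alpha_1}^{a+1}v$, where $v$ is a highest weight vector.
So we may identify $M_{[a]}$ with $V_{[a]}$. Also,
$\dim V=O(a^d\dim Y)$ by Weyl's formula.

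\begin{lemma}\label{lem:torus}
There exists $m_1$, depending only on $G$, such that every subspace
$F\subset V$ with $F\cap V_{[a/2]}=0$ is $m_1$-negligible.
\end{lemma}

\begin{proof}
The components of largest level of the elements of $F$ span a limit of $F$
under a one-parameter subgroup of $T$. This limit lies in $V^{>a/2}$, and
hence is $m_1$-negligible by Lemma \ref{lem:zero}. But the $m_1$-negligible
subspaces form an open $G$-stable subset of the Grassmannian.
\end{proof}

Consider a $B$-stable subspace $F\subset V$, and put
\[
F_0:=F\cap V_{[a/2]},\qquad F':=\sV F_0\subset M.
\]
As $F_0$ is stable under $T$ and $\fu^-\cap\fl$, the subspace $F'$ is graded
and $\fu^-$-stable. Let $r$ be its rank over the Noetherian domain $\sV$.
Then $F_0$ contains $r$ elements independent over $\sV$. Applying
$\sV_{[a/2]}$ to them and using (\ref{eqn:pbw}), we get
$\dim F\geq r(a/(2N^2))^d$. Thus,
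\begin{equation}\label{eqn:rank}
r\leq c_2\,\frac{\dim F}{\dim V}\,\dim Y,
\end{equation}
where $c_2\geq1$ only depends on $G$. Moreover, the projection of
$M\cong\sV^{\dim Y}$ onto $r$ suitable coordinates is injective on $F'$.
Hence
\begin{equation}\label{eqn:upper}
\dim F'_{[x]}\leq r\dim\sV_{[x]}\qquad(x\geq0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
If $\dim F<\dim V/(c_2\dim Y)$, then $r=0$ by (\ref{eqn:rank}). So $F_0=0$,
and $F$ is $m_1$-negligible. Since $\dim Y=O((b+1)^N)$, we conclude by
Lemma \ref{lem:borel} for $k=\C$ and Lemma \ref{lem:average}.
\end{proof}

From now on, the coordinates indexed by $J$ are at most $K$. By (i), we may
assume that $b$ is large. Let $P$ be a multiple of $b$, by a constant
depending on $G$ and $K$, such that
$\langle\lambda+\rho,\gamma^\vee\rangle\leq P/2$ for all $\gamma\in R_I$.

\begin{proposition}\label{prop:good}
If $\lambda$ is $(J,\eta)$-regular for some prime $p\in[P,2P]$, then $C(V)$
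is bounded in terms of $G$, $K$ and $\eta$.
\end{proposition}

\begin{proof}
Let $c_1$ be as in Proposition \ref{prop:growth}, let $D$ be given by Lemma
\ref{lem:zero} for $\delta=c_1$, and put $m:=\binom{D+N}{N}$. Weyl's formula
yields $\dim Y=O(p^{N_J-d})$. So, by (\ref{eqn:rank}), there is a constant
$\theta>0$ such that every $B$-stable $F$ with $\dim F<\theta\dim V$
satisfies
\begin{equation}\label{eqn:small}
rp^d<c_1(c_1p)^{N_J}.
\end{equation}
For such an $F$, we shall find $u_1,\ldots,u_m\in U^+(\C)$ with
$\bigcap u_iF'=0$ in $M$. Then $\bigcap u_iF$ meets $V_{[a/2]}$ trivially, so
that $F$ is $mm_1$-negligible by Lemma \ref{lem:torus}. The proposition will
thus follow from Lemmas \ref{lem:borel} and \ref{lem:average}.

Choose a valuation ring $\sO$ of $\C$ whose residue field $k$ has
characteristic $p$; it is algebraically closed. Let
$u_1,\ldots,u_m\in U^+(\sO)$ lift $D$-independent points of $U^+(k)$, and
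suppose that $\bigcap u_iF'\neq0$.

We first reduce modulo $p$. By the choice of $P$, the divided powers of order
at least $p$ of the root vectors of $\fl$ vanish on $Y$. So the lattice
$Y_\sO:=U(\fl_\sO)v$ is stable under the Levi subgroup. The lattice
\[
M_\sO:=U(\fg_\sO)\otimes_{U(\fp_\sO)}Y_\sO
\]
is then stable under $\fg_\sO$ and $U^+(\sO)$. Let $F'_k$ be the image of
$F'\cap M_\sO$ in $M_k:=M_\sO\otimes k$. It is graded and $\fb_k$-stable, and
has the same weight multiplicities as $F'$. Reducing a primitive vector of
$\bigcap u_iF'$, we see that $\bigcap u_iF'_k\neq0$.

Next, we specialize to a finite-dimensional module. The elements
$y^p-y^{[p]}$, where $y\in\fg_k$, are central in $U(\fg_k)$ and depend
$p$-linearly on $y$. For $y\in\fp_k$, they kill $Y_k$ and hence $M_k$. So the
algebra that they generate in $\mathrm{End}(M_k)$ is the polynomial ring
\[
A:=k[f_\gamma^p\mid\gamma\in R^+\setminus R_I].
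\]
In particular, $A$ is normalized by the $u_i$. The $A$-module $M_k$ is free
of finite rank, and the $u_iF'_k$ are submodules, all of the same rank $r'$.
For some $x_0$ and all $x$, we have by (\ref{eqn:upper})
\[
r'\dim A_{[x-x_0]}\leq\dim F'_{[x]}\leq r\dim\sV_{[x]}\leq rp^d\dim A_{[x]}.
\]
Letting $x$ tend to infinity gives $r'\leq rp^d$.

Let $A'$ be a monomial valuation ring of the fraction field of $A$, centred
at the origin and with residue field $k$. Take the saturation of the
$A'$-span of $u_iF'_k$ in $M_k\otimes_AA'$, and let $F_i$ be its image in
$Z:=M_k\otimes_Ak$. Then $F_i$ has dimension $r'$ and is stable under
$\Ad(u_i)\fb_k$. Reducing a primitive vector again, we find a non-zero
$z\in\bigcap F_i$.

Now $Z$ is a quotient of $Z(\lambda)$. In a composition series of the
$\fg_k$-module $Z$, consider the smallest term containing $z$. The
corresponding factor is some $L(\xi)$, where $\xi$ is restricted and linked
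to $\lambda$. The $F_i$ induce subspaces $\bar F_i\subset L(\xi)$ with
non-zero intersection. As $L(\xi)$ is a $G_k$-module, we may form the
subspaces $u_i^{-1}\bar F_i$, which are $\fb_k$-stable. By (\ref{eqn:small})
and Corollary \ref{cor:deep}, they lie in $L(\xi)^{>c_1p}$. This contradicts
Lemma \ref{lem:zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii) and (iii)]
For $\gamma\in R^+\setminus R_J$, put
$n_\gamma:=\langle\lambda+\rho,\gamma^\vee\rangle$. Then $n_\gamma\geq b$ and
$n_\gamma=O(a)$. Under the assumption of (ii), Lemma \ref{lem:prime} applies
with $\varepsilon/2$ in place of $\varepsilon$. It provides the prime
required by Proposition \ref{prop:good}.

For (iii), choose a constant $\eta\leq\min(1/(8N),\,b/(2P))$, and let
$p\in[P,2P]$ be any prime. If $\gamma\in R_I$, then
$b\leq n_\gamma\leq p/2$, and hence $\|n_\gamma/p\|\geq\eta$. Otherwise,
$n_\gamma$ is an affine function of $a$ with integral slope between $1$ and
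$6$. So the inequality $\|n_\gamma/p\|\geq\eta$ fails for at most
$2\eta p+1$ residues of $a$ modulo $p$. Thus, $\lambda$ is
$(J,\eta)$-regular for at least half of the residues.

By the Chinese remainder theorem, the integers $a$ for which Proposition
\ref{prop:good} does not apply form a periodic set of density at most
$2^{-s}$, where $s$ is the number of primes in $[P,2P]$. The prime number
theorem yields the assertion.
\end{proof}

\begin{remark}\label{rem:limits}
Our proofs give no constant bound in two situations. The first occurs already
for two coordinates: if $a$ is divisible by all primes in $[P,2P]$, then
$\lambda$ is $(J,\eta)$-regular for none of them once $b$ is large. The
second occurs for three or more large coordinates that are not comparable to
bounded powers of a common number, such as $t$, $t^{\sqrt2}$ and $t^2$. We do
not know whether $C(V)$ is bounded in these situations.
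\end{remark}

\section{An application}\label{sec:appl}

As in \cite{JS1}, bounds for subspaces yield non-linear statements of Waring
type by passing to tangent spaces.

\begin{proposition}
Let $\lambda$ satisfy the assumptions of Theorem \ref{thm:main}, and let
$X\subset V:=V(\lambda)$ be an irreducible subvariety of positive dimension.
Then $V=g_1X+\cdots+g_nX$ for some $g_1,\ldots,g_n\in G$, with
$n\leq c\dim V/\dim X$, where $c$ only depends on $G$, $q$ and $K$.
\end{proposition}

\begin{proof}
Let $E$ be the tangent space to $X$ at a smooth point $x$. Write
$V=g_1E+\cdots+g_sE$ with $s\leq C(V)\lceil\dim V/\dim X\rceil$. The morphism
$X^s\to V$, $(x_i)\mapsto\sum g_ix_i$ has surjective differential at
$(x,\ldots,x)$. So its image contains a dense open subset $\Omega$. For any
$y\in V$, the open sets $\Omega$ and $y-\Omega$ meet, and hence
$V=\Omega+\Omega$. We may thus take $n=2s$, and conclude by Theorem
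\ref{thm:main}.
\end{proof}

\end{document}
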